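\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the lower bound\\ for projective uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\maketitle

As in \cite{Sch}, let $(RP)$ stand for these two statements taken
together:

\bigskip
(1) all projective sets of reals are Lebesgue measurable and have the
Baire property;

\bigskip
(2) each projective binary relation on the reals is uniformized by a
function with a projective graph.

\bigskip
Both follow from Projective Determinacy, and Woodin \cite{Wo} raised the
question of the converse. The converse fails, because much less than a
Woodin cardinal is enough to obtain $(RP)$ (see \cite{Sch}, \cite{HS}):

\begin{thm}
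(Woodin, Steel) Assume $V=K$. If $\lambda$ is the supremum of an
increasing $\omega$-sequence of ${<}\lambda^+$-strong cardinals, then
$(RP)$ can be forced.
\end{thm}

This note gives a new proof of the lower bound in \cite{Sch}:

\begin{thm}\label{main}
(Schindler) Assume $ZFC+(RP)$. Suppose that there is no inner model with a
Woodin cardinal, so that the core model $K$ exists. Then $K|\omega_1$
satisfies that there are infinitely many strong cardinals.
\end{thm}

The proof in \cite{Sch}, whose journal version is \cite{HS}, imports three
things: a projective definition of $K|\omega_1$ by means of $m$-full mice
and their extensions to universal weasels, Woodin's model of two-step
generic absoluteness, and Hauser's theorem \cite{Ha} on the strength of
projective absoluteness. It ends with a comparison argument.

We use none of these three, and we compare no mice. Instead we work
directly with Steel's recursive definition of $K$, and make two
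observations. First, if there are only finitely many strong cardinals,
then one projective class of test mice computes all stages of the
recursion up to a given countable stage. Second, it takes just one
projective sentence to say that a formula defines arbitrarily long
solutions of the recursion, and this sentence identifies $K$ in every inner
model where it holds. We give up the level-by-level complexity bounds of
the earlier work, which the theorem does not need.

Several ingredients are borrowed. The idea that only strong cardinals raise
the complexity of $K$ comes from \cite{Ha}, \cite{HH} and \cite{HS}, and
the use of weak covering in a collapse comes from \cite{Ha}. Claim 2 below,
the idea of its proof, and the device of closing a model and its generic
extensions under projective Skolem functions are due to Woodin \cite{Wo}.
We prove the forms that we need.

\bigskip
Here is the background that we quote. Premice are 1-small Mitchell--Steel
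premice, $M|\xi$ is the initial segment of $M$ of height $\xi$, and
cardinals are infinite. A subset of $\HC$ is {\it projective} if it is
definable over $(\HC,\in)$ from parameters. The initial segment condition
(see \cite{Out}) has the following standard consequence.

\bigskip
(I) Let $E$ be on the sequence of a premouse $M$, let $\mu=\crit(E)$, and
let $\alpha$ be a cardinal of $M$ with $\mu^{+M}<\alpha<\lh(E)$. Then
$\mu=\crit(E^M_\xi)$ for cofinally many $\xi<\alpha$.

\bigskip
Let $\alpha<\omega_1$ be a cardinal of $K$. An {\it $\alpha$-candidate} is
a countable sound premouse $N$ such that $N$ agrees with $K$ below
$\alpha$, $\alpha$ is a cardinal of $N$, $\rho_\omega(N)\geq\alpha$, and
$N$ is properly small, that is, has a largest cardinal and no Woodin
cardinal. Two $\alpha$-candidates form a phalanx $(R,N,\alpha)$. Trees on
it are normal and $\omega$-maximal. They use extenders with index above
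$\alpha$, take the first one from $N$, and apply those with critical point
below $\alpha$ to $R$. A putative tree is {\it bad} if it has an
ill-founded last model, or has limit length and no cofinal well-founded
branch. The phalanx is {\it good} if there is no countable bad tree on it.
Goodness is definable over $\HC$.

Let $S_\alpha$ be the set of $\alpha$-candidates that are $\alpha$-strong
in the sense of \cite[6.4]{CMIP}. We use only the following properties of
these sets, from \cite[\S 6]{CMIP}. In them $\alpha$ and $\beta$ range over
the cardinals of $K$ below $\omega_1$.

\bigskip
(K1) $N\in S_\alpha$ if and only if $N$ is an $\alpha$-candidate and
$(R,N,\alpha)$ is good for every $\alpha$-candidate $R$ which lies in
$S_\beta$ for all $\beta<\alpha$.

\bigskip
(K2) The $N\in S_\alpha$ with $\rho_\omega(N)=\alpha$ are initial segments
of $K$, and their heights are cofinal in $\alpha^{+K}$.

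\bigskip
(K3) If $\beta<\alpha$, then $S_\alpha\subseteq S_\beta$.

\bigskip
(K4) There is a premouse $W$ of height greater than $\omega_1$, agreeing
with $K$ below $\omega_1$, with the following property. Call a countable
$R$ an {\it $\eta$-hull} if, for some successor cardinal $\zeta>\omega_1$
of $W$, there is an elementary map $R\to W|\zeta$ which is the identity on
$\eta+1$. Let $\alpha\leq\eta<\omega_1$. Then every $\eta$-hull is in
$S_\alpha$, and for every $\alpha$-candidate $N\notin S_\alpha$ there is an
$\eta$-hull $R$ such that $(R,N,\alpha)$ is not good.

\bigskip
For $W$ one takes a soundness witness for $K|\omega_2$. Then (K2), (K3) and
the first half of (K4) come from the definition of $\alpha$-strong, and
(K1) is \cite[6.11--6.14]{CMIP}. The second half of (K4) is the way 6.14 is
proved: if $N$ is not $\alpha$-strong then $(W,N,\alpha)$ is not iterable,
and one cuts $W$ at a successor cardinal and collapses a countable hull of
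a bad tree. We merely put $\eta+1$ into that hull. See also
\cite[\S\S 2, 3]{SS}. Note that (K1) and (K3) give
\[
(*)\qquad (R,N,\alpha)\mbox{ is good whenever }R,N\in S_\alpha .
\]
Finally, we need generic absoluteness and weak covering (\cite{CMIP},
\cite{MS}, \cite{JS}).

\bigskip
(K5) Set forcing does not change $K$, and $\lambda^{+K}=\lambda^+$ for
every singular cardinal $\lambda$.

\bigskip
Steel's construction assumes a measurable cardinal $\Omega$. Jensen and
Steel \cite{JS} removed this assumption and kept the recursive definition,
so (K1)--(K5) hold in $V$ and in all its inner models of $ZFC$. The proof
can also be read in Steel's original setting. Apart from $V$, we form $K$
only in a model $L[B]$ with $B\subseteq\HC$ and in a small generic
extension of it. For these models $\Omega$ is an indiscernible, and Steel's
theory applies to them as in \cite[\S 3]{SS}.

\bigskip
{\sc Proof of Theorem \ref{main}.} Call $\kappa$ {\it strong} if
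$\kappa^{+K}<\omega_1$ and $\kappa=\crit(E^K_\xi)$ for cofinally many
$\xi<\omega_1$. Such a $\kappa$ is a strong cardinal of $K|\omega_1$. We
assume that only finitely many $\kappa$ are strong and derive a
contradiction.

\bigskip
{\it Claim 1.} For every cardinal $\lambda<\omega_1$ of $K$, the set
$S_{\leq\lambda}=\{(\alpha,N):\alpha\leq\lambda,\ N\in S_\alpha\}$ is
projective.

\bigskip
Say that a cardinal $\lambda<\omega_1$ of $K$ is {\it settled} if there is
an $\eta<\lambda^{+K}$ such that
\[
\eta<\xi<\omega_1\ \mbox{ and }\ \crit(E^K_\xi)<\lambda
\quad\Longrightarrow\quad \crit(E^K_\xi)\mbox{ is strong.}
\]

Every strong $\kappa$ is settled, with $\eta=\kappa$. For let $\mu<\kappa$
be the critical point of an extender of $K$ with index above $\kappa$. By
(I), the indices of extenders with critical point $\mu$ are cofinal in
$\kappa$. Let $E=E^K_\xi$ be total with critical point $\kappa$. In
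$\mathrm{Ult}(K,E)$ such indices are cofinal in $i_E(\kappa)>\xi$, and
$\xi$ is a cardinal, so by (I) they are cofinal in $\xi$. By coherence they
are cofinal in $\xi$ in $K$ as well. Since $\xi$ can be arbitrarily large
below $\omega_1$, $\mu$ is strong.

Every cardinal of $K|\omega_1$ is at most some settled cardinal. For if
$\mu^{+K}<\omega_1$ and $\mu$ is not strong, then the countable indices of
extenders with critical point $\mu$ have a bound $b(\mu)<\omega_1$. If
$K|\omega_1$ has a largest cardinal, that cardinal is settled because
$\omega_1$ is regular. Otherwise club many $\lambda<\omega_1$ are cardinals
of $K$ closed under $b$, and these are settled.

So it is enough to prove the claim for settled $\lambda$, and we do so by
induction. Let $\eta$ witness that $\lambda$ is settled. Increasing $\eta$,
we may assume that $\eta>\lambda$ and $\rho_\omega(K|\eta)=\lambda$. Put
$\theta=\kappa^{+K}$, where $\kappa$ is the largest strong cardinal below
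$\lambda$, or $\theta=\omega$ if there is none. (This is the only use of
finiteness.) Then $\theta\leq\lambda$, and nothing in $[\theta,\lambda)$ is
strong. If $\kappa$ exists, it is settled, so $S_{\leq\kappa}$ is
projective by induction. In either case (K1), with the parameter
$K|\theta$, shows that $S_\theta$ is projective. Hence so is the set
$\mathcal R$ of all $\lambda$-candidates $R$ such that

\bigskip
(a) $R\in S_\theta$ and $K|\eta$ is a proper initial segment of $R$, and

\bigskip
(b) no extender on the $R$-sequence with index above $\eta$ has its
critical point in $[\theta,\lambda)$.

\bigskip
{\it Every $\eta$-hull is in $\mathcal R$.} By (K4) it is a
$\lambda$-candidate satisfying (a). For (b), by elementarity it suffices to
check that $W$ satisfies (b). An extender of $W$ with index above $\eta$
and critical point below $\lambda$ has a strong critical point. This holds
by the choice of $\eta$ if the index is countable, and by (I) with
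$\alpha=\omega_1$ if it is not. So the critical point is not in
$[\theta,\lambda)$.

\bigskip
{\it Every $N\in\mathcal R$ is in $S_\lambda$.} Otherwise (K4) gives an
$\eta$-hull $R$ and a countable bad tree $\mathcal T$ on $(R,N,\lambda)$.
Note that $R\in S_\lambda\subseteq S_\theta$. Let $\xi>\lambda$ be the
index of the first extender used in $\mathcal T$.

Suppose that $\xi\leq\eta$, so that this extender is on the $R$-sequence
too. An extender $G$ of $\mathcal T$ which goes back to $N$ has
$\crit(G)\geq\lambda$. It is applied to the longest initial segment of $N$
having the same subsets of $\crit(G)$ as $N|\xi$. Now $K|\eta$ projects to
$\lambda$ and is a proper initial segment of both $N$ and $R$. So the
segment in question is an initial segment of $K|\eta$, and is the same
whether we compute it in $N$ or in $R$. Thus $\mathcal T$ is also a bad
tree on $(R,R,\lambda)$, contrary to $(*)$.

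Suppose that $\xi>\eta$. Then no extender of $\mathcal T$ has a critical
point $\mu\in[\theta,\lambda)$. For the first extender this is (b). A later
one has index above $\xi$, and comes from a model which agrees with $N$
below $\xi$ and in which $\lambda$ and $\xi$ are cardinals. By (I), $N$
would have extenders with critical point $\mu$ and indices cofinal in
$\xi$, again violating (b). Thus $\mathcal T$ is also a bad tree on
$(R,N,\theta)$. As $R,N\in S_\theta$, this contradicts $(*)$.

\bigskip
It follows that for every cardinal $\alpha\leq\lambda$ of $K$ and every
$\alpha$-candidate $N$,
\[
N\in S_\alpha\quad\Longleftrightarrow\quad
(R,N,\alpha)\mbox{ is good for all }R\in\mathcal R .
\]
From left to right, use $(*)$ and
$\mathcal R\subseteq S_\lambda\subseteq S_\alpha$. From right to left, use
(K4) and the fact that $\mathcal R$ contains all $\eta$-hulls. The
equivalence defines $S_{\leq\lambda}$ over $\HC$ from $\mathcal R$ and
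$K|\lambda$. This proves Claim 1.

\bigskip
{\it Claim 2.} There is no projective $\omega_1$-sequence of distinct
reals, and hence none of distinct subsets of any fixed set in $\HC$.

\bigskip
Suppose that $\langle x_\xi:\xi<\omega_1\rangle$ is such a sequence in
${}^\omega2$. Let $C_k$ be the countable set of continuous maps
${}^\omega2\to{}^k2$. Give each $C_k$ the discrete topology, and let $C$ be
the Polish space $\prod_k C_k$. For $c\in C$ and $\xi<\omega_1$, the set
\[
Z_{c,\xi}=\{y\in{}^\omega2: y\res k=c_k(x_\xi)
\mbox{ for infinitely many }k\}
\]
is null. So is $U_c=\bigcup_\xi Z_{c,\xi}$. To see this, let $r(y)$ be the
least $\xi$ with $y\in Z_{c,\xi}$. The set
$\{(y,y')\in U_c^2:r(y)\leq r(y')\}$ is projective, hence measurable, and
its section at each $y'$ is a countable union of null sets. By Fubini's
theorem this set and its mirror image are null, and they cover $U_c^2$.

By uniformization there is a projective $h\colon C\to{}^\omega2$ with
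$h(c)\notin U_c$ for all $c$. For each $\xi$, the space $C$ is the union
over $m$ of the projective sets
\[
\{c: h(c)\res k\neq c_k(x_\xi)\mbox{ for all }k\geq m\}.
\]
One of them is comeager in a basic open set. So there is a finite sequence
$p$, of length $k$ say, such that $h(c)\res k\neq c_k(x_\xi)$ for comeager
many $c\supset p$. A single $p$ works for infinitely many $\xi$. Choose
$2^k$ of these $\xi$, and choose $f\in C_k$ mapping the corresponding reals
$x_\xi$ onto ${}^k2$. Then for comeager many $c\supset p^\frown f$, the
string $h(c)\res k$ differs from every string of length $k$, which is
absurd. This proves Claim 2.

\bigskip
{\it Case 1.} $\omega_1=\lambda^{+K}$ for some cardinal $\lambda$ of $K$.

\bigskip
By Claim 1 and (K2), the set of countable initial segments of $K$ is
projective. Listing the subsets of $\lambda$ in $K$ in their order of
construction, we contradict Claim 2.

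\bigskip
{\it Case 2.} $\omega_1$ is a limit cardinal of $K$.

\bigskip
Let $M$ be a countable premouse with no largest cardinal, and let
$X\subseteq\HC$. Call $(M,X)$ a {\it solution} if (K1) and (K2) hold at
every cardinal $\alpha$ of $M$ when $K$ is replaced by $M$ throughout, also
in the definition of a candidate, and each $S_\alpha$ is replaced by
$X_\alpha=\{N:(\alpha,N)\in X\}$. This is a first order condition over
$(\HC,\in,X)$.

\bigskip
$(\dagger)$ If $(M,X)$ is a solution and $\alpha$ is a cardinal of $M$,
then $\alpha$ is a cardinal of $K$, $M$ agrees with $K$ below $\alpha$, and
$X_\alpha=S_\alpha$.

\bigskip
This is an induction on $\alpha$. The first two assertions are immediate at
$\omega$ and at limit cardinals. Given them at $\alpha$, (K1) and the
induction hypothesis yield $X_\alpha=S_\alpha$. Then (K2) yields the first
two assertions at $\alpha^{+M}$. Since only (K1) and (K2) were used,
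$(\dagger)$ also holds inside any inner model, for the core model computed
there.

There are uncountably many limit cardinals $\lambda<\omega_1$ of $K$. For
each of them $(K|\lambda,S_{\leq\lambda})$ is a solution, and
$S_{\leq\lambda}$ is projective by Claim 1. As there are only countably
many formulas, a single formula $\varphi$ defines uncountably many of the
sets $S_{\leq\lambda}$, from varying parameters. So $\HC$ satisfies the
following sentence $\Theta$:

\bigskip
For every ordinal $\gamma$ there are a premouse $M$ of height greater than
$\gamma$ and a set $z$ such that $(M,\{u:\varphi(u,z)\})$ is a solution.

\bigskip
By $(\dagger)$, if the $\HC$ of an inner model satisfies $\Theta$, then the
$\omega_1$ of that model is a limit cardinal of its core model. We finish
by producing an inner model where this implication fails.

Translate $\Theta$ into a prenex sentence of second order arithmetic,
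regarding reals as subsets of $\omega$. By uniformization this true
sentence has projective Skolem functions. Code them into one projective
function $F$ from reals to reals. Then $\Theta$ holds in the $\HC$ of every
inner model closed under $F$.

For infinite $\lambda<\omega_1$, a {\it $\lambda$-name} is a set
$\tau\subseteq{}^{<\omega}\lambda\times\omega$. For $g$ in the Polish space
${}^\omega\lambda$, put $\tau^g=\{k:(g\res n,k)\in\tau\mbox{ for some }n\}$.
Let $A$ be the projective set of all $(\lambda,\tau,p,k)$ such that $\tau$
is a $\lambda$-name, $p\in{}^{<\omega}\lambda$, and $k\in F(\tau^g)$ for
comeager many $g\supset p$. Put
\[
B=A\cap L_{\omega_1}[A]\qquad\mbox{and}\qquad P=L[B],
\]
so that $L_{\omega_1}[B]=L_{\omega_1}[A]$.

Let $\gamma<\omega_1$, and let $x\in P$ be a subset of $L_\gamma$. Collapsing
a suitable countable hull, we find $x$ in a model
$L_\delta[B\cap L_\beta[B]]$ with $\beta,\delta<\omega_1$. Hence
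$x\in L_{\omega_1}[A]$. The canonical well-order of $L_{\omega_1}[A]$ is
projective, so by Claim 2 there are only countably many such $x$ for each
$\gamma$. Therefore $\lambda=\aleph_\omega^P$ is countable, $P$ contains
only countably many $\lambda$-names, and comeager many
$g\in{}^\omega\lambda$ are $\mathrm{Col}(\omega,\lambda)$-generic over $P$.

If $\tau\in P$ is a $\lambda$-name, then $\tau\in L_{\omega_1}[A]$, and so
the $\lambda$-name
\[
\tau^*=\{(p,k):(\lambda,\tau,p,k)\in A\}
      =\{(p,k):(\lambda,\tau,p,k)\in B\}
\]
is in $P$. For each $k$, the set $\{g:k\in F(\tau^g)\}$ has the Baire
property. It therefore differs by a meager set from the union of the basic
open sets in which it is comeager, and this union is
$\{g:k\in(\tau^*)^g\}$. Thus $F(\tau^g)=(\tau^*)^g$ for comeager many $g$.
Choose $g$ generic over $P$ such that this equation holds for all
$\lambda$-names $\tau\in P$. Every real of $P[g]$ has the form $\tau^g$ for
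such a $\tau$. So $P[g]$ is closed under $F$, and its $\HC$ satisfies
$\Theta$.

But $\lambda$ is singular in $P$, so (K5), applied in $P$, gives
\[
\omega_1^{P[g]}=\lambda^{+P}=\lambda^{+K^P}=\lambda^{+K^{P[g]}}.
\]
The $\omega_1$ of $P[g]$ is thus a successor cardinal of its core model,
and this is the desired contradiction.

\bigskip
\hfill $\square$

\begin{thebibliography}{99}
\bibitem{Ha} Hauser, Kai, {\it The consistency strength of projective
absoluteness}, Ann. Pure Appl. Logic 74 (1995), 245--295.
\bibitem{HH} Hauser, Kai, and Hjorth, Greg, {\it Strong cardinals in the
core model}, Ann. Pure Appl. Logic 83 (1997), 165--198.
\bibitem{HS} Hauser, Kai, and Schindler, Ralf, {\it Projective
uniformization revisited}, Ann. Pure Appl. Logic 103 (2000), 109--153.
\bibitem{JS} Jensen, Ronald, and Steel, John, {\it $K$ without the
measurable}, J. Symbolic Logic 78 (2013), 708--734.
\bibitem{MS} Mitchell, William, and Schimmerling, Ernest, {\it Weak
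covering without countable closure}, Math. Res. Lett. 2 (1995), 595--609.
\bibitem{SS} Schimmerling, Ernest, and Steel, John, {\it The maximality of
the core model}, Trans. Amer. Math. Soc. 351 (1999), 3119--3141.
\bibitem{Sch} Schindler, Ralf, {\it The consistency strength of projective
uniformization, revisited}, arXiv:math/9710201 (1997).
\bibitem{CMIP} Steel, John, {\it The core model iterability problem},
Lecture Notes in Logic 8, Springer, 1996.
\bibitem{Out} Steel, John, {\it An outline of inner model theory}, in:
Handbook of Set Theory, Springer, 2010.
\bibitem{Wo} Woodin, Hugh, {\it On the consistency strength of projective
uniformization}, in: Logic Colloquium '81, North-Holland, 1982, 365--384.
\end{thebibliography}
\end{document}
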